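\documentclass[11pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\lft}{\vartriangleleft}
\newcommand{\rgt}{\vartriangleright}

\title{Confluent Hasse diagrams without lattice completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Eppstein and Simons that the posets with confluent diagrams are those of dimension at most two, and that a diagram with the fewest possible junctions can be drawn in an $O(n)\times O(n)$ grid in worst-case optimal $O(n^2)$ time. Three intermediate value arguments, two for curves and one for grid columns, replace the theory of planar lattices and the Dedekind--MacNeille completion. We also make explicit two conventions on which the theorem depends, and show by example that both are needed.
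\end{abstract}

\section{Introduction}

Crossings make a drawing of a graph hard to follow. Confluent drawing~\cite{DEGM} avoids them by letting edges merge and separate at junctions, so that a connection is read off by following a smooth curve. For a partial order one also wants these curves to run upwards, as they do in a Hasse diagram.

Eppstein and Simons~\cite{ES} determined which partial orders can be drawn in this way, and gave a quadratic-time algorithm that minimizes the number of junctions. Their algorithm places junctions by testing four inequalities, but its analysis passes through lattice theory. It uses the theorem of Baker, Fishburn and Roberts~\cite{BFR} that a bounded planar poset is a lattice of dimension at most two. It then establishes an order isomorphism between the points placed by the algorithm and the cuts of the poset, and appeals to the minimality of the completion by cuts~\cite{Mac}. The dimension bound is a substantial ingredient in itself. Kelly and Rival~\cite{KR} give the standard treatment, and a newer proof by Baker and Gr\"atzer~\cite{BG} uses the distributive lattice of maximal chains, the leftmost and rightmost chains through each element, and a resulting partition of the diagram into three regions.

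In this paper we work directly with the curves and the four inequalities. The proof has three parts:
\begin{itemize}
\item In any diagram, the relation ``to the left of'' is transitive, as one sees by looking at a single horizontal line. This bounds the dimension.
\item Each junction placed by the algorithm has four neighboring elements that force two paths to meet in every diagram. One comparison of coordinates shows that the meeting points are distinct. This gives minimality.
\item If two segments drawn by the algorithm crossed, a scan of the columns and rows that they share would find a node that should have subdivided them. This gives planarity.
\end{itemize}
The only result that we use without proof is the subroutine, also used in~\cite{ES}, that converts an input graph into a pair of linear orders.

\section{Preliminaries}

\subsection{Posets and Dominance}

Throughout, $P$ is a poset with $n\ge1$ elements. We write $a\parallel b$ when $a$ and $b$ are incomparable, and say that $b$ \emph{covers} $a$ when $a<b$ with nothing strictly between them. A \emph{realizer} is a family of linear orders whose intersection is $P$, and $\dim(P)$ is the least size of a realizer. The \emph{dominance order} on the plane has $(x,y)\le(x',y')$ when $x\le x'$ and $y\le y'$.

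\subsection{Confluent Diagrams}\label{sec:def}

An \emph{upward plane drawing} consists of finitely many points, called \emph{nodes}, and curves joining them, called \emph{segments}. Height increases strictly along each segment, no segment has a node in its interior, and segments meet only at common endpoints. For nodes $u,v$ we write $u\le v$ if an upward path leads from $u$ to $v$.

A \emph{confluent diagram} of $P$ is an upward plane drawing with smooth segments whose nodes are the elements of $P$ and some \emph{junctions}. At a junction, every incoming segment continues smoothly into every outgoing one. We require the following.
\begin{description}
\item[Reachability.] On the elements of $P$, the order of the drawing is the order of $P$.
\item[Visibility.] The drawing extends to an upward plane drawing with two more, invisible, nodes: a node $s$ joined upwards to all minimal elements, and a node $t$ to which all maximal elements are joined upwards.
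\end{description}
These are the properties that the proof in~\cite{ES} uses and that its construction delivers. The wording of the definition in~\cite{ES} differs in two respects: it forbids smooth curves for transitive relations, and it does not say that the curves witnessing visibility must avoid one another. Section~\ref{sec:conventions} shows that either difference, taken literally, makes the characterization false.

We always include $s$ and $t$ in a diagram, and call an upward path from $s$ to $t$ a \emph{route}. Every element lies on a route. A junction on no route can be deleted, so we assume that every node lies on one. Two nodes are then comparable exactly when some route contains both. As in~\cite{KR,Qua}, we regard a route $F$ as a continuous function, $F(y)$ being its horizontal position at height~$y$.

\section{Drawing Two-Dimensional Posets}\label{sec:alg}

We recall the three phases of the algorithm of~\cite{ES}. Its input is a poset $P$ with $\dim(P)\le2$, and its nodes are compared by dominance.

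\begin{enumerate}
\item Find a realizer $L_1,L_2$. Ma and Spinrad~\cite{MS} do this in $O(n^2)$ time, given any directed acyclic graph whose transitive closure is $P$. Place the element having positions $k$ in $L_1$ and $l$ in $L_2$ at $(2k,2l)$. Place $s$ at $(0,0)$ and $t$ at $(2n+2,2n+2)$.
\end{enumerate}
Dominance now agrees with the order of $P$, and each even column and row holds exactly one node. For even $k$, let $(k,Y(k))$ be the node in column $k$ and $(X(k),k)$ the node in row~$k$.
\begin{enumerate}
\item[2.] For odd $i,j\in[1,2n+1]$, place a junction at $(i,j)$ if
\begin{equation}\label{eq:rule}
\begin{aligned}
Y(i-1)&<j-1, &\qquad Y(i+1)&>j+1,\\
X(j-1)&<i-1, & X(j+1)&>i+1.
\end{aligned}
\end{equation}
\end{enumerate}
The \emph{witnesses} of this junction are the nodes $a,a'$ in column $i-1$ and row $j-1$, and the nodes $b,b'$ in column $i+1$ and row $j+1$. They belong to $P$, since \eqref{eq:rule} forces $3\le i,j\le 2n-1$, and by \eqref{eq:rule} they satisfy
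\begin{equation}\label{eq:wit}
a\parallel a',\qquad b\parallel b',\qquad a,a'<(i,j)<b,b'.
\end{equation}
\begin{enumerate}
\item[3.] Join each node to the nodes that it covers, as follows. Take the rows $r$ from bottom to top, starting each with an empty stack. For each column $c$ from left to right:
\begin{enumerate}
\item If a node has been seen in column $c$, let $q$ be the latest one. Pop all entries whose row is at most that of $q$, and push $q$.
\item If there is a node $p$ at $(c,r)$, pop every entry and join it to $p$. Then push $p$.
\end{enumerate}
\end{enumerate}
We have made two small changes to the presentation in~\cite{ES}. The invisible nodes are always present and have even coordinates, which does not affect the visible drawing. Also, dominated entries are popped before segments are reported. In the opposite order, a column with two junctions would produce pairs that are not covers.

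To render the result, draw the segments straight and apply the map $(x,y)\mapsto(x-y,x+y)$, so that each becomes the graph $x=\ell(y)$ of an affine function of height. Then, in place of the B\'ezier curves of~\cite{ES}, use the curves
\[
x=\ell(\psi(y)),\qquad\text{where }\ \psi(y)=y-\frac{\sin 2\pi y}{2\pi}.
\]
The function $\psi$ is an increasing homeomorphism of $\mathbb R$ that fixes the integers, so this moves no node and creates no intersection. Its derivative vanishes at the integers, so all tangents at nodes become vertical.

\section{Correctness and Minimality}\label{sec:proof}

The first two lemmas concern an arbitrary confluent diagram of $P$. Let $u\parallel v$ be nodes, and let $F$ and $G$ be routes through $u$ and $v$ respectively. These routes cannot meet in the closed interval between the heights of $u$ and $v$, for switching routes at the meeting point would give an upward path between $u$ and $v$. Thus $G-F$ has a constant sign on this interval. Evaluating at the height of $u$ shows that the sign does not depend on $F$, and evaluating at the height of $v$ shows that it does not depend on $G$. Write $u\lft v$ if the sign is positive. For each incomparable pair, exactly one of $u\lft v$ and $v\lft u$ holds.

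\begin{lemma}\label{lem:dim}
The relation $\lft$ is transitive, and $\dim(P)\le2$.
\end{lemma}

\begin{proof}
Let $u\lft v\lft w$, and let $m$ be the median of the three heights. It lies weakly between any two of them. Hence all routes $F,G,H$ through $u,v,w$ respectively satisfy
\[
F(m)<G(m)<H(m).
\]
In particular we can never take $F=H$, so $u\parallel w$, and $F(m)<H(m)$ then says that $u\lft w$.

The union of $<$ and $\lft$ is a tournament. It has no directed triangle, because two consecutive arcs of such a triangle would belong to the same transitive relation, contradicting the third arc. So it is a linear order. The same holds for the union of $<$ and the reverse relation $\rgt$, and these two linear orders intersect in~$<$.
\end{proof}

\begin{lemma}\label{lem:meet}
If nodes $a\parallel a'$ and $b\parallel b'$ satisfy $a,a'<b,b'$, then some node $z$ satisfies $a,a'<z<b,b'$.
\end{lemma}

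\begin{proof}
Name the nodes so that $a\lft a'$ and $b\lft b'$. Take a route $F$ through $a$ and $b'$, and a route $G$ through $a'$ and $b$. Then $F<G$ at the height of the higher of $a,a'$, and $F>G$ at the height of the lower of $b,b'$. The routes therefore meet strictly between these heights, and the lowest such meeting point is a node $z$ of both.
\end{proof}

The third lemma is a discrete counterpart of the second. It concerns the nodes of phases 1 and~2, in their original coordinates and ordered by dominance.

\begin{lemma}\label{lem:grid}
If nodes of the algorithm satisfy $p,p'\le q,q'$, then some node $z$ of the algorithm satisfies $p,p'\le z\le q,q'$.
\end{lemma}

\begin{proof}
The points $z$ of the plane with $p,p'\le z\le q,q'$ form a nonempty rectangle $R=[x_1,x_2]\times[y_1,y_2]$. Suppose that $R$ contains no node. Call an even column $k$ \emph{low} if $Y(k)<y_1$ and \emph{high} if $Y(k)>y_2$. Every even column meeting $R$ is low or high.

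One of $p,p'$ lies in column $x_1$, below $R$. If $x_1$ is even, this column is low. If $x_1$ is odd, that node is a junction, and \eqref{eq:rule} gives
\begin{equation}\label{eq:odd}
Y(x_1-1)<y_1-1 .
\end{equation}
In either case the last even column at or before $x_1$ is low. Symmetrically, the first even column at or after $x_2$ is high. Somewhere between them a low column is followed by a high one, so there is an odd $i\in[x_1,x_2]$ with $Y(i-1)<y_1$ and $Y(i+1)>y_2$. The same argument for rows gives an odd $j\in[y_1,y_2]$ with $X(j-1)<x_1$ and $X(j+1)>x_2$.

Now $Y(i-1)\le y_1-1\le j-1$. If $Y(i-1)=j-1$, then $i-1=X(j-1)<x_1\le i$, so $x_1=i$ is odd and \eqref{eq:odd} is violated. Hence $Y(i-1)<j-1$. The other three inequalities of \eqref{eq:rule} follow by exchanging the axes or reversing both of them. So $(i,j)$ is a junction in $R$, a contradiction.
\end{proof}

\begin{theorem}[Eppstein and Simons~\cite{ES}]\label{thm:main}
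A poset $P$ has a confluent diagram exactly when $\dim(P)\le2$. In that case the algorithm of Section~\ref{sec:alg} draws one in an $O(n)\times O(n)$ grid, and no confluent diagram of $P$ has fewer junctions. The algorithm takes $O(n^2)$ time, which is optimal in the worst case.
\end{theorem}

\begin{proof}
Necessity is Lemma~\ref{lem:dim}. Assume that $\dim(P)\le2$, and run the algorithm.

\emph{Segments and running time.} After position $(c,r)$ is processed in phase~3, the stack holds the maximal nodes among those $\le(c,r)$, by increasing column and hence decreasing row. Indeed, by induction on $c$, step~(a) leaves the maximal nodes among those $<(c,r)$, and step~(b) accounts for $(c,r)$ itself. So the pairs joined are exactly the covers. There are at most two pushes per position and each segment costs a pop, so all three phases take $O(n^2)$ time.

\emph{Validity.} No straight segment has a node in its interior, since it joins a covering pair. Suppose that the segments of distinct covers $p<q$ and $p'<q'$ share a point $w$. Then $p,p'\le w\le q,q'$, so Lemma~\ref{lem:grid} gives a node $z$ with $p,p'\le z\le q,q'$. As both pairs are covers, $z$ is an endpoint of both segments. If $w\ne z$, the segments would overlap, and the longer would have an endpoint of the shorter in its interior. Thus segments meet only at common endpoints.

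The rendered drawing is therefore upward, plane and smooth, with its nodes in an $O(n)\times O(n)$ grid. Its reachability order is dominance, which on $P$ is the given order. By \eqref{eq:wit} every junction lies between elements of $P$, so the neighbors of $s$ and $t$ are exactly the minimal and maximal elements of $P$. Hence it is a confluent diagram.

\emph{Minimality.} Let $D$ be any confluent diagram of $P$. For each junction $(i,j)$ of the algorithm, apply Lemma~\ref{lem:meet} in $D$ to its witnesses, obtaining a node $z_{ij}$ with $a,a'<z_{ij}<b,b'$. No element of $P$ lies strictly between $a$ and $b$, because they are consecutive in $L_1$. So $z_{ij}$ is a junction of $D$. If $z_{ij}=z_{kl}$, then the element in column $i-1$ is less than the element in column $k+1$. Thus $i-1<k+1$, and $i\le k$ because both are odd. By symmetry $i=k$, and likewise $j=l$. So $D$ has at least as many junctions as the algorithm places.

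\emph{Optimality of the time bound.} For $n=4m$, take the elements whose pairs of positions in $L_1,L_2$ are
\[
(m+2k-1,\,k),\quad (m+2k,\,3m+k),\quad (k,\,m+2k-1),\quad (3m+k,\,m+2k)
\]
for $1\le k\le m$. Let $i,j\in\{2m+4k-1:1\le k\le m\}$. Then $Y(i-1)\le 2m<j-1$ and $Y(i+1)>6m\ge j+1$, and symmetrically for $X$, so $(i,j)$ is a junction. By minimality, every diagram of this poset has at least $m^2$ junctions, and takes $\Omega(n^2)$ time to output. For other values of $n$, append up to three elements to both linear orders.
\end{proof}

Several ingredients of this proof are classical. Lemma~\ref{lem:dim} is one direction of Zilber's theorem on planar lattices~\cite{BFR,BG,KR}. The relation $\lft$ and its independence of the chosen routes appear in~\cite{KR}, and Cz\'edli~\cite{Cze} takes that independence as the definition of a quasiplanar diagram. The passage from $\lft$ to a realizer is due to Dushnik and Miller~\cite{DM}. Lemma~\ref{lem:meet} is the familiar reason that bounded planar posets are lattices~\cite{KR,Qua}. Excluding crossings by a node between the four endpoints is also standard~\cite{BG,ES,Fel}.

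The simplifications are the median argument for transitivity, the direct proof of Lemma~\ref{lem:grid}, and the injection $(i,j)\mapsto z_{ij}$. The first removes the need for extremal chains and regions. The second removes the identification of grid points with cuts. The third allows each $z_{ij}$ to be chosen arbitrarily, so that no embedding of one lattice in another is required.

\section{Visibility and Transitive Tracks}\label{sec:conventions}

The proof of the theorem is complete. This section justifies the two conventions of Section~\ref{sec:def}.

\paragraph{Visibility must be simultaneous.}
It is not enough to give each minimal element its own unbounded downward curve avoiding the drawing, and each maximal element its own upward one. Consider the seven-element poset with relations $a_k<b$ and $a_k<b_k$ for $k=1,2,3$. It has a straight-line Hasse diagram without crossings, with $b=(0,4)$ and
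\[
a_1=(-2,2),\quad a_2=(0,0),\quad a_3=(2,2),\quad b_1=(-3,3),\quad b_2=(-1,1),\quad b_3=(3,3).
\]
The element $b_2$ escapes along the ray of direction $(-2,1)$, and all others escape vertically.

Yet this poset has no realizer $L_1,L_2$. The $a_k$ would appear in opposite orders, by symmetry as $a_1,a_2,a_3$ in $L_1$. Then $b_2$ follows $a_1$ in $L_1$ and $a_3$ in $L_2$. Being incomparable to both, it precedes $a_1$ in $L_2$ and $a_3$ in $L_1$. So it precedes $b$ in both orders, although $b_2\parallel b$.

\paragraph{Transitive tracks must be allowed.}
A \emph{track} is an upward path between two distinct elements whose interior nodes are all junctions. In any diagram every covering pair has a track. Call the diagram \emph{exact} if no other pair does, as the wording in~\cite{ES} asks.

The poset with realizer $(a,c,a',b,b')$, $(a',a,b',c,b)$ has no exact diagram. In any diagram, Lemma~\ref{lem:meet} gives a node $z$ with $a,a'<z<b,b'$. The only element strictly between $a$ and $b$ is $c$. It cannot lie on a path from $a$ through $z$ to $b$, since $c\le z$ would give $c<b'$ and $z\le c$ would give $a'<c$. Such a path is therefore a track, although $a<c<b$.

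Nevertheless, the algorithmic part of the theorem remains true for exact diagrams.

\begin{theorem}
Two elements joined by a track in the output of the algorithm are joined by a track in every confluent diagram $D$ of $P$. Hence, if $P$ has an exact diagram, the output is an exact diagram with the fewest possible junctions.
\end{theorem}

\begin{proof}
Any two nodes of $D$ have a greatest lower bound: $s$ is a lower bound, and two distinct maximal lower bounds would contradict Lemma~\ref{lem:meet}. By induction, so does any nonempty set of nodes. For a visible node $p$ of the output, let $\varphi(p)$ be the greatest lower bound in $D$ of $\{e\in P:e\ge p\}$. The map $\varphi$ preserves order and fixes $P$. So the image of a track $p_0<\dots<p_k$ lies on an upward path of $D$ from $p_0$ to $p_k$.

Let $e\in P$ lie on this path, say with $\varphi(p_r)\le e\le\varphi(p_{r+1})$. Every element $f\le p_r$ satisfies $f=\varphi(f)\le e$. It follows that $p_r\le e$ in the grid. This is immediate if $p_r\in P$. If $p_r$ is a junction $(i,j)$, then $e$ is above both lower witnesses, strictly because they are incomparable, so it lies beyond column $i-1$ and row $j-1$. Symmetrically $e\le p_{r+1}$. As $p_{r+1}$ covers $p_r$, the element $e$ is one of these two nodes, and hence is $p_0$ or $p_k$. So the path is a track.
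\end{proof}

\section{Conclusions}

The characterization of confluent diagrams, and the correctness and optimality of the algorithm of Eppstein and Simons, follow from the intermediate value theorem and its discrete analogue. Our lower bound on junctions depends on extending every path to a route. It would be interesting to know what can replace this argument when only the minimal elements are required to be visible.

\end{document}
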